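# The Fixed-Delay Reliability Function of Discrete Memoryless Channels with Feedback at High Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bits arriving at a constant rate $R$ are sent over a discrete memoryless channel with noiseless feedback, and each bit is due $d$ channel uses after its arrival. Let $\rho$ solve $E_0(\rho)=\rho R$, where $E_0$ is Gallager's function. The optimal exponent of the error probability in $d$ is shown to be $\rho R$ on every channel whenever $\rho R$ is at most two thirds of the cutoff rate. On binary symmetric channels this holds at all rates between the cutoff rate and the capacity. Thus Sahai's uncertainty-focusing bound is tight at high rates without any erasure or zero-error structure. A single code attains the exponent for all delays. Both the converse and the code are based on likelihood ratios with respect to Augustin centers. Exact thresholds for the moment stabilization of unstable scalar systems follow.

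## I. Introduction

For block codes on a discrete memoryless channel (DMC), feedback does not improve the error exponent above the critical rate. This was proved for symmetric channels by Dobrushin [1], and the general case is due to Augustin and Nakiboğlu [2], [3].

The situation changes when the bits arrive in a stream and each has its own deadline. Pinsker [4] asserted that the sphere packing exponent still bounds the decay of the error probability with the delay. Sahai [5] showed that this is false in the presence of feedback, and he replaced it with the *uncertainty-focusing bound*. For output symmetric channels his bound on the fixed-delay reliability function is

$$E_{fd}(R)\le E_0(\rho)\qquad\text{at}\qquad R=E_0(\rho)/\rho. \tag{I.1}$$

This is the curve that Viterbi [6] had found for convolutional codes, with the delay in place of the constraint length. For asymmetric channels the bound in [5] involves Haroutunian's exponent. Substituting the results of [2], [3] for it gives (I.1) when $E_0$ is concave.

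Sahai proved that (I.1) is tight for erasure channels and for symmetric channels with positive zero-error capacity. In both cases the receiver can learn without error that a packet is complete. On other channels his code reserves a constant fraction of the time for this information, and it achieves

$$E=\left(\frac1{E_0(\rho)}+\frac1{E_0(1)}\right)^{-1}\qquad\text{at}\qquad R=E/\rho. \tag{I.2}$$

Other constructions, in the tradition of Horstein [7], are given in [8] and [9]. To the best of our knowledge, $E_{fd}(R)$ has not been determined at any rate in $(0,C)$ for a channel with positive transition probabilities, not even for the binary symmetric channel (BSC). The question also matters in control, because Sahai and Mitter [10] showed that the delay-universal ("anytime") version of this function decides which unstable systems can be stabilized over the channel.

We determine both functions at high rates. Theorem V.1 establishes (I.1) for every DMC, and it establishes equality under an explicit condition. The condition holds on every channel when the exponent is at most $\frac23E_0(1)$, and on every BSC when $R\ge E_0(1)$. The achievability is our main contribution. Equality cannot hold at all rates in general, and we do not locate the rate at which it ceases.

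Our starting point is Nakiboğlu's derivation of the refined sphere packing bound [11]. There the channel is tilted towards an Augustin center, so that both relevant likelihood ratios are governed by a single sum. The Berry–Esseen theorem then places that sum in a window of bounded width. We use this idea in two ways.

- In the converse, the sum becomes a backlog. For symmetric channels we place it in a window as in [11]. For other channels a first passage time does the same job.
- In the code, the likelihood ratio with respect to the center of a *second* order tells the receiver when to retract a decision. The exponential moment that governs false alarms does not depend on the data being sent, so the monitoring costs no rate.

Several ingredients of the code are known. List decoding with confirmations, followed by a queueing analysis, is from [5]. A special message that signals an earlier error appears in [12] and [13]. Sequential confirmation goes back to Burnashev [14], and backtracking on a tree to [15] and [16]. What is new is a way of combining them that loses nothing in the exponent.

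Section II describes the model. Section III analyzes two sequential tests, which are our main technical tool. Section IV recalls Augustin's information measures and uses them to build the test statistics. Section V contains the converse, the code, and their consequences. Section VI discusses what remains open.

## II. Model and Notation

A DMC has finite input and output sets $\mathcal X$ and $\mathcal Y$ and transition probabilities $W(y|x)$. We write $W(x)$ for $W(\cdot|x)$ and $C$ for the capacity. Rates are in nats.

The bits $b_1,b_2,\dots$ are independent and uniform. At rate $R$, the number of bits that have arrived by time $t\ge0$ is $N_t=\lfloor tR/\ln2\rfloor$. We set $N_t=0$ for $t<0$.

As in [10], the terminals share a random variable $\omega$ that is independent of the bits. In a *code*, the input $X_t$ is a function of $\omega$, of $b_1,\dots,b_{N_t}$, and of the outputs $Y_1,\dots,Y_{t-1}$. At each time $t$, the receiver computes estimates $\hat b_i(t)$ from $\omega$ and $Y_1,\dots,Y_t$. We define

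$$P_e(t,d)=\mathbf P\big[\hat b_i(t)\ne b_i\text{ for some }i\le N_{t-d}\big].$$

**Definition II.1.** The *anytime reliability* $E_{any}(R)$ is the supremum of the numbers $E$ for which some code and some constant $A$ satisfy $P_e(t,d)\le Ae^{-Ed}$ for all $t,d\ge0$. The *fixed-delay reliability* is

$$E_{fd}(R)=\limsup_{d\to\infty}\,-\frac1d\ln\ \inf_{\text{codes}}\ \sup_i\ \mathbf P\big[\hat b_i(t_i+d)\ne b_i\big],$$

where $t_i$ is the arrival time of $b_i$.

The code may depend on $d$ only in the second definition. Hence $E_{any}(R)\le E_{fd}(R)$.

## III. Sequential Hypothesis Testing with an Exponential Cost of Time

Fix $s\in(0,\frac12)$, $\theta\in(0,1)$, and positive numbers $\beta,\kappa,c,B$ satisfying

$$\beta<(1-s)c,\qquad \beta+sc<\kappa. \tag{III.1}$$

A test consists of *check steps* and *data steps*, each taking one unit of time. A check step produces a score $\xi\in[-B,B]$, and a data step produces a score $\zeta\in[-B,B]$. We assume that, conditionally on the past and for both $\gamma\in\{s,1-s\}$,

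$$\begin{aligned}
\mathbf E[e^{\gamma\xi}]&\le\theta e^{-\beta}, &\mathbf E[e^{s\zeta}]&\le1 &&\text{under }H_0,\\
\mathbf E[e^{-\gamma\xi}]&\le\theta e^{-\beta}, &\mathbf E[e^{-(1-s)\zeta}]&\le e^{-\kappa} &&\text{under }H_1.
\end{aligned} \tag{III.2}$$

Let $\Lambda$ be the sum of the scores so far and $i$ the number of data steps so far. Both start at zero. The following tests have parameters $h>0$ and $n\in\mathbb Z_+$.

- The **forward test** rejects if $\Lambda\ge h+ci$. It takes a check step if $0<\Lambda<h+ci$. If $\Lambda\le0$, it takes a data step when $i<n$ and accepts when $i=n$.
- The **backward test** takes only check steps. It rejects once $\Lambda\ge h$ and accepts once $\Lambda\le-cn$.

Let $T$ be the duration of a test. The *weight* of an outcome $\mathcal A$ is $\mathbf E[e^{\beta T}\mathbb 1_{\mathcal A}]$.

**Lemma III.1.** Both tests stop almost surely. There is a constant $K\ge1$, not depending on $h$ or $n$, for which the weights are bounded as follows.

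| | either test rejects | forward test accepts | backward test accepts |
|---|---|---|---|
| $H_0$ | $Ke^{-(1-s)h}$ | $Ke^{n\beta}$ | $Ke^{scn}$ |
| $H_1$ | $Ke^{sh}$ | $Ke^{-n(\kappa-\beta)}$ | $Ke^{-(1-s)cn}$ |

Furthermore, let $Z$ be a non-negative adapted process that changes only at data steps. Suppose that under $H_0$ its value $Z'$ after a data step satisfies $\mathbf E[Z']\le e^{-F}Z$ and $\mathbf E[Z'e^{s\zeta}]\le e^{-F}Z$, conditionally on the past, for a constant $F$. Then the forward test satisfies, under $H_0$,

$$\mathbf E\big[e^{\beta T}Z_T\mathbb 1_{\text{accept}}\big]\le Ke^{-n(F-\beta)}Z_0. \tag{III.3}$$

*Proof.* Call a non-negative function $f$ of the state *admissible* if $e^{\beta t}f$ is a supermartingale until the test stops. By optional stopping, the weight of an outcome is then at most the initial value of $f$ divided by the least value of $f$ on that outcome.

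By (III.1), we can choose $k$ so large that

$$k(1-\theta)\ge e^\beta,\qquad (k+e^B)e^{\beta-(1-s)c}\le k,\qquad (ke^{-\kappa}+e^B)e^{\beta+sc}\le k. \tag{III.4}$$

We take $K=(1+k)e^B$.

*Forward test under $H_0$.* Let

$$f_1=e^{i(F-\beta)}Z\,(1+ke^{s\Lambda}),\qquad f_2=e^{-(1-s)(h+ci)}\big(ke^{s\Lambda}+e^{(1-s)\Lambda}\big).$$

For $f_1$, the supermartingale inequality at a data step is the hypothesis on $Z$. At a check step $\Lambda>0$, so (III.4) gives $e^\beta+k\theta e^{s\Lambda}\le1+ke^{s\Lambda}$. Thus $f_1$ is admissible. On acceptance $f_1\ge e^{n(F-\beta)}Z_T$, which proves (III.3). Taking $Z\equiv1$ and $F=0$ gives the bound $Ke^{n\beta}$.

For $f_2$, the inequality at a check step follows from (III.2). At a data step $\Lambda\le0$, so $e^{(1-s)\Lambda}\le e^{s\Lambda}$. The conditional mean of the next value of the bracket is therefore at most $(k+e^B)e^{s\Lambda}$, and the second inequality of (III.4) applies. On rejection $f_2\ge1$, and initially $f_2=(1+k)e^{-(1-s)h}$.

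*Forward test under $H_1$.* Let

$$f_3=e^{i(\kappa-\beta)}e^{-(1-s)\Lambda},\qquad f_4=e^{s(h+ci)}\big(ke^{-(1-s)\Lambda}+e^{-s\Lambda}\big).$$

The function $f_3$ is admissible by (III.2), and $f_3\ge e^{n(\kappa-\beta)}$ on acceptance.

For $f_4$, check steps are again covered by (III.2). At a data step $e^{-s\Lambda}\le e^{-(1-s)\Lambda}$. The conditional mean of the next value of the bracket is thus at most $(ke^{-\kappa}+e^B)e^{-(1-s)\Lambda}$, and the third inequality of (III.4) applies. On rejection $\Lambda\le h+ci+B$, so $f_4\ge e^{-B}$. Initially $f_4=(1+k)e^{sh}$.

*Backward test.* Under $H_0$ use $e^{(1-s)\Lambda}$ for rejection and $e^{s\Lambda}$ for acceptance. Under $H_1$ use $e^{-s\Lambda}$ for rejection and $e^{-(1-s)\Lambda}$ for acceptance. These functions are admissible by (III.2), and each boundary is overshot by at most $B$.

*Termination.* While a test runs, $(i,\Lambda)$ stays in a bounded set. On this set the functions above, with $Z\equiv1$, are bounded away from zero. Hence $\mathbf P[T>t]=O(e^{-\beta t})$. ∎

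## IV. Augustin's Information Measures and the Focusing Exponent

### A. The Augustin Capacity and Center

For $\alpha\in(0,1)$, the Rényi divergence is $D_\alpha(w\|q)=\frac1{\alpha-1}\ln\sum_yw(y)^\alpha q(y)^{1-\alpha}$. We write $D_1$ for the Kullback–Leibler divergence. The Augustin capacity without input constraints is

$$C_\alpha=\min_q\max_xD_\alpha(W(x)\|q),$$

and the minimizer $q_\alpha$ is the *Augustin center*.

We use the following standard facts; see [17, §5.6], [18], and [19]. With $\rho=\frac{1-\alpha}\alpha$, Gallager's function satisfies

$$E_0(\rho)\triangleq\max_p\,-\ln\sum_y\Big(\sum_xp(x)W(y|x)^\alpha\Big)^{1/\alpha}=\rho\,C_\alpha.$$

A maximizer $p_\alpha$ satisfies

$$m_\alpha(y)\triangleq\sum_xp_\alpha(x)W(y|x)^\alpha=\big(e^{-E_0(\rho)}q_\alpha(y)\big)^\alpha. \tag{IV.1}$$

The function $E_0$ is non-decreasing. The function $C_\alpha$ is continuous and non-decreasing on $(0,1]$, with $C_1=C$. We write $C_0=\lim_{\alpha\downarrow0}C_\alpha$, which is zero if some output is reachable from every input. The *cutoff rate* is $R_0=E_0(1)=C_{1/2}$.

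The *tilted channel* is

$$V(y|x)=e^{(1-\alpha)D_\alpha(W(x)\|q_\alpha)}\,W(y|x)^\alpha q_\alpha(y)^{1-\alpha}.$$

As in [11], its two likelihood ratios determine each other. On the support of $V(x)$,

$$\frac1\rho\ln\frac{V(y|x)}{W(y|x)}+\ln\frac{V(y|x)}{q_\alpha(y)}=D_\alpha(W(x)\|q_\alpha)\le C_\alpha. \tag{IV.2}$$

### B. The Focusing Exponent

For $R\in(C_0,C)$ there is an order $\alpha\in(0,1)$ with $C_\alpha=R$, by continuity.

This order is unique. Suppose that $C_\alpha=C_{\alpha'}=R$ with $\alpha<\alpha'$. The Rényi information of $p_\alpha$,

$$\frac\gamma{\gamma-1}\ln\sum_y\Big(\sum_xp_\alpha(x)W(y|x)^\gamma\Big)^{1/\gamma},$$

is non-decreasing in $\gamma$ and at most $C_\gamma$. It therefore equals $R$ on $[\alpha,\alpha']$. Being analytic, it equals $R$ on all of $(0,1)$, which contradicts $C_0<R$.

We denote the corresponding value of $\frac{1-\alpha}\alpha$ by $\rho_R$. The *focusing exponent* is $\rho_RR=E_0(\rho_R)$.

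Our condition for tightness involves the following quantities, defined for $s\in(0,1)$ and $\ell\in\mathbb Z_+$:

$$\mu(s)=\max_{x',x''}\,-\ln\sum_y\frac{W(y|x')^sW(y|x'')^{1-s}+W(y|x')^{1-s}W(y|x'')^s}2,$$

$$E^*_\ell=\sup_{0<s<\frac1{\ell+2}}\min\Big\{\mu(s),\ (1-s)E_0\big(\tfrac{1-s}s\big)\Big\}. \tag{IV.3}$$

### C. Scores and Lists

**Lemma IV.1.** Let $s\in(0,\frac12)$, $\beta<\mu(s)$, and $\kappa<E_0(\frac{1-s}s)$. Let $(X^+,X^-)$ be a maximizing pair for $\mu(s)$ in uniformly random order, and let $X^*\sim p_s$. There exist $\theta\in(0,1)$ and bounded functions $\xi(X^+,X^-,y)$ and $\zeta(X^*,y)$ with the following properties.

(a) For $\gamma\in\{s,1-s\}$, we have $\mathbf E[e^{\gamma\xi}]\le\theta e^{-\beta}$ if $Y\sim W(X^+)$, and $\mathbf E[e^{-\gamma\xi}]\le\theta e^{-\beta}$ if $Y\sim W(X^-)$.

(b) We have $\mathbf E[e^{s\zeta(X^*,y)}]=1$ for every fixed $y$, and $\mathbf E[e^{-(1-s)\zeta}]\le e^{-\kappa}$ if $Y\sim W(X^*)$.

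*Proof.* Let $\xi$ be $\ln\frac{W(y|X^-)}{W(y|X^+)}$ clipped to $[-B,B]$. As $B\to\infty$, all four expectations in (a) tend to $e^{-\mu(s)}<e^{-\beta}$. This proves (a).

For $\delta>0$, let

$$\zeta(x,y)=\frac1s\ln\frac{W(y|x)^s+\delta}{m_s(y)+\delta}.$$

The first claim in (b) is the definition of $m_s$. As $\delta\downarrow0$, the second expectation tends to $\sum_ym_s(y)^{1/s}=e^{-E_0((1-s)/s)}<e^{-\kappa}$. ∎

By (IV.1), the limit of $\zeta$ as $\delta\downarrow0$ is $\ln\frac{W(y|x)}{q_s(y)}$ plus a constant. The first identity in (b) holds for every $y$, so it is unaffected by whatever else is being transmitted.

The next lemma is a one-step form of Gallager's bound for list decoding [17]. For likelihoods $L(1),\dots,L(M)$ and a true value $m$ with $L(m)>0$, define

$$U=\sum_{S}\ \prod_{m'\in S}\Big(\frac{L(m')}{L(m)}\Big)^\alpha, \tag{IV.4}$$

where $S$ ranges over the $\ell$-element subsets of $\{1,\dots,M\}\setminus\{m\}$.

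**Lemma IV.2.** Let $0<\rho\le\ell$ and $\alpha=\frac1{1+\rho}$. Let $X(1),\dots,X(M)$ be independent with law $p_\alpha$, and let $Y\sim W(X(m))$. Let $U'$ be the value of $U$ after each $L(j)$ is multiplied by $W(Y|X(j))$. Then $\mathbf E[(U')^{\rho/\ell}]\le e^{-E_0(\rho)}U^{\rho/\ell}$.

*Proof.* Given $X(m)=x$ and $Y=y$, independence shows that the mean of $U'$ is $U\cdot(m_\alpha(y)/W(y|x)^\alpha)^\ell$. We apply Jensen's inequality to the power $\rho/\ell$ and average over $(x,y)$. Since $1-\alpha\rho=\alpha$, the resulting factor is $\sum_ym_\alpha(y)^{1+\rho}=e^{-E_0(\rho)}$. ∎

## V. The Fixed-Delay Reliability Function

**Theorem V.1.** For every DMC and every $R\in(C_0,C)$, we have $E_{fd}(R)\le\rho_RR$. If $\rho_RR\le E^*_{\lceil\rho_R\rceil}$, then

$$E_{any}(R)=E_{fd}(R)=\rho_RR=E_0(\rho_R). \tag{V.1}$$

We prove the converse in Subsection A and the achievability in Subsection B. Subsection C combines them and evaluates the condition.

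### A. The Converse

**Theorem V.2.** Let $\rho>0$ and $\alpha=\frac1{1+\rho}$.

(a) If $R>C_\alpha$, there are constants $A,A'>0$ such that, for all large $d$, every code has a time $t\le A'd$ with

$$P_e(t,d)\ge A\,d^{-(1+\rho)}e^{-\rho Rd}.$$

(b) Suppose that $R=C_\alpha$. Suppose also that the law of $W(Y|x)/q_\alpha(Y)$ under $W(x)$ does not depend on $x$ and charges at least two finite values. Then the same conclusion holds with the prefactor $d^{-(1+\rho)/2}$.

The hypothesis in (b) is a form of the Rényi symmetry of [11], and the BSC satisfies it. The prefactor is the one obtained there for block codes.

*Proof.* Let $\mathbf P_V$ describe the code run on the tilted channel $V$. Let $\mathbf Q$ describe it when the outputs are i.i.d. with law $q_\alpha$, regardless of the inputs. Define

$$S_t=\sum_{j=1}^t\Big(R-\ln\frac{V(Y_j|X_j)}{q_\alpha(Y_j)}\Big).$$

Over the first $t$ channel uses, the likelihood ratio of $\mathbf P_V$ to $\mathbf Q$ is $e^{tR-S_t}$. By (IV.2), its likelihood ratio to the true law is at most $e^{\rho S_t}$.

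Under $\mathbf Q$, the first $N_{t-d}$ bits are all estimated correctly with probability $2^{-N_{t-d}}\le2e^{-(t-d)R}$. Hence the $\mathbf P_V$-probability that they are all correct and $S_t\ge u$ is at most $2e^{Rd-u}$. For every $u$ and every $g>0$, this gives

$$P_e(t,d)\ge e^{-\rho(u+g)}\Big(\mathbf P_V[u\le S_t\le u+g]-2e^{Rd-u}\Big). \tag{V.2}$$

(a) Under $\mathbf P_V$, the increments of $S_t$ are bounded in absolute value by a constant $g$. By (IV.2), their conditional mean is at least $\delta=R-C_\alpha>0$.

Let $T=\lceil3Rd/\delta\rceil$ and $u=Rd+\ln(8T)$. Let $\tau$ be the first time at which $S_t\ge u$. Optional stopping gives $\delta\,\mathbf E_V[\tau\wedge T]\le u+g$, so $\mathbf P_V[\tau\le T]\ge\frac12$ for large $d$. Thus some $t\le T$ has $\mathbf P_V[\tau=t]\ge\frac1{2T}$. For this $t$, (V.2) yields $P_e(t,d)\ge e^{-\rho(u+g)}/(4T)$, as claimed.

(b) Now the increments are i.i.d. under $\mathbf P_V$, whatever the encoder does. Their variance is positive, and their mean is $\delta=D_1(V(x)\|W(x))/\rho>0$.

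Let $t=\lceil Rd/\delta\rceil$ and $u=Rd+\ln(2\sqrt t)$, so that $|u-t\delta|=O(\ln t)$. By the Berry–Esseen theorem, there is a constant $g$ such that $\mathbf P_V[u\le S_t\le u+g]\ge2/\sqrt t$ for large $d$. Then (V.2) yields $P_e(t,d)\ge t^{-1/2}e^{-\rho(u+g)}$. ∎

### B. A Code That Retracts Its Decisions

**Theorem V.3.** Let $\ell\in\mathbb Z_+$ and $0<\rho\le\ell$. Suppose that $\rho R<\min\{E_0(\rho),E^*_\ell\}$. Then there are a code and a constant $A$ such that $P_e(t,d)\le Ae^{-\rho Rd}$ for all $t,d\ge0$. The bound holds conditionally on every bit sequence.

The receiver walks on a tree of tentative decisions. Through the feedback, the transmitter always knows which way the receiver should go. It sends data while the receiver tries that direction, and an alarm sequence otherwise. Confirmations interrupt the data only when the accumulated evidence favors the alarm.

*Proof.* We fix the bit sequence throughout.

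**Step 1: Parameters.** Let $\alpha=\frac1{1+\rho}$. By hypothesis, we can choose $s<\frac1{\ell+2}$, $\varrho>\rho$, and $\beta$ with

$$\varrho R<\beta<\min\Big\{E_0(\rho),\ \mu(s),\ (1-s)E_0\big(\tfrac{1-s}s\big)\Big\}.$$

Choose $\kappa$ with $\frac\beta{1-s}<\kappa<E_0(\frac{1-s}s)$. Then $\frac\beta{1-s}<\frac{\kappa-\beta}s$, and any $c$ between these two numbers satisfies (III.1).

Take the scores from Lemma IV.1 and the constant $K$ from Lemma III.1. Since $(\ell+2)s<1$, we can fix $h$ so that

$$K^{\ell+2}e^{-(1-(\ell+2)s)h}\le\tfrac12. \tag{V.3}$$

The integer $n$, and then a power of two $M>\ell$, are chosen in Step 4.

**Step 2: The code.** The bits are grouped into packets with values in $\{1,\dots,M\}$. Packet $j$ has arrived by time $t$ if and only if $j\ln M\le tR$.

For each channel use $t$, the common randomness supplies fresh, mutually independent variables:

- symbols $X_t(1),\dots,X_t(M)$ with law $p_\alpha$;
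- an alarm symbol $X_t^*$ with law $p_s$;
- a pair $(X_t^+,X_t^-)$ as in Lemma IV.1.

A *node* consists of committed values for the first $r$ packets, for some $r\ge0$, and a set of times called its *record*. Packet $r+1$ is its *current packet*. The record defines the likelihoods $L(j)=\prod_tW(Y_t|X_t(j))$, where $t$ ranges over the record. The values $j$ are ranked by decreasing likelihood, with ties broken by a fixed rule.

The receiver keeps a stack of nodes $\sigma_0,\dots,\sigma_J$. The root $\sigma_0$ has $r=0$ and an empty record. At all times the receiver outputs the committed values of the top node, followed by zeros.

There are $\ell+2$ *directions* at the top node: *back*, and the forward directions $0,1,\dots,\ell$. Each forward direction defines a *tentative node*. For direction $0$ it is a copy of the top node. For direction $v\ge1$ it is obtained by committing the value of rank $v$ and emptying the record.

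In a *visit*, the receiver tests the directions in a fixed cyclic order until a test accepts. The next visit begins immediately afterwards. Each step of a test is one channel use, scored by $\xi(X_t^+,X_t^-,Y_t)$ or $\zeta(X_t^*,Y_t)$. A rejected test leaves the stack unchanged.

- The direction back uses the backward test. Acceptance removes the top node, unless that node is the root.
- A forward direction uses the forward test. This test is *idle* if the current packet of the tentative node had not arrived when the visit began. Acceptance pushes the tentative node onto the stack. Unless the test is idle, the times of its $n$ data steps are added to the record of that node.

Each node on the stack is *clean* or *dirty*, and it has one *right direction*.

- The root is clean. A node pushed from a clean node in the right direction is clean. Every other node is dirty.
- The right direction at a dirty node is back.
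- A clean node is *ready* if its record is non-empty and the true value of its current packet has rank $v\le\ell$. Its right direction is then $v$.
- The right direction at any other clean node is $0$.

When the right direction is being tested, the transmitter sends $X_t^+$ at check steps and $X_t(m)$ at data steps. Here $m$ is the true value of the current packet of the tentative node, and $m=1$ if the test is idle. When any other direction is being tested, it sends $X_t^-$ at check steps and $X_t^*$ at data steps.

A record is non-empty only if its packet has arrived, so the transmitter can follow these rules causally. The committed values of a clean node are correct. The dirty nodes lie above all the clean ones.

**Step 3: The weights of a visit.** By Lemma IV.1, the test of the right direction satisfies (III.2) under $H_0$, and every other test satisfies it under $H_1$. For data steps under $H_0$, this uses the independence of $X_t^*$ from $Y_t$ and from the symbols $X_t(j)$.

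The same independence and Lemma IV.2 show that (III.3) applies to a non-idle forward test of the right direction, with $Z=U^{\rho/\ell}$ and $F=E_0(\rho)$. Here $U$ is computed by (IV.4) from the record of the tentative node and the data steps taken so far.

We define weights for a visit as we did for a test, using its duration $\Delta$ and conditioning on the past. A full cycle of rejections contains one test under $H_0$ and $\ell+1$ tests under $H_1$. By Lemma III.1 and (V.3), its weight is at most $\frac12$. Hence visits end almost surely, and the total weight of all the ways of reaching a test of a given direction is at most $2(Ke^{sh})^{\ell+1}$.

Let $K_1=2(\ell+1)K(Ke^{sh})^{\ell+1}$, which does not depend on $n$ or $M$. The possible endings of a visit have weights at most

$$\begin{aligned}
w_1&=K_1e^{n\beta}&&\text{(forward, right direction)},\\
w_2&=K_1e^{-n(\kappa-\beta)}&&\text{(forward, all wrong directions together)},\\
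w_3&=K_1e^{scn}&&\text{(back from a dirty node)},\\
w_4&=K_1e^{-(1-s)cn}&&\text{(back from a clean node)}.
\end{aligned}$$

Let $\mathcal F$ be the first of these events. When the corresponding test is not idle, let $U_0$ and $U_n$ be the values of $U$ before and after it. Then

$$\mathbf E\big[e^{\beta\Delta}U_n^{\rho/\ell}\mathbb 1_{\mathcal F}\big]\le w_0\,U_0^{\rho/\ell},\qquad w_0=K_1e^{-n(E_0(\rho)-\beta)}. \tag{V.4}$$

**Step 4: A Lyapunov function.** By (III.1) and $\beta<E_0(\rho)$, we can fix $n$ so large that

$$w_0\le\tfrac18,\qquad w_1w_4\le\tfrac1{64},\qquad w_2w_3\le\tfrac1{64}.$$

We then fix $M$ so large that $\varepsilon=M^{\rho-\varrho}$ satisfies $\varepsilon w_1\le\frac18$.

For a clean node $\sigma$ with $r$ committed values, define

$$\Phi(\sigma)=M^{-\varrho r}\times\begin{cases}\varepsilon&\text{if }\sigma\text{ is ready},\\ U^{\rho/\ell}&\text{otherwise.}\end{cases}$$

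An empty record gives $U=\binom{M-1}\ell\in[1,M^\ell]$. If the record is non-empty and the node is not ready, then $\ell$ other values are at least as likely as the true one, so $U\ge1$. Therefore

$$\Phi(\sigma)\ge\varepsilon M^{-\varrho r}. \tag{V.5}$$

Consider a visit that begins at time $\tau$ at a clean node $\sigma$. On $\mathcal F$, let $\sigma'$ be the pushed node, and let $r'$ be its number of committed values.

Suppose first that the test is not idle. We claim that $U_0\ge1$ and $M^{-\varrho r'}U_0^{\rho/\ell}\le\Phi(\sigma)$. If $\sigma$ is not ready, this holds with equality in the second relation. If $\sigma$ is ready, it follows from $r'=r+1$ and $1\le U_0\le M^\ell$. Since $\Phi(\sigma')\le M^{-\varrho r'}(U_n^{\rho/\ell}+\varepsilon)$, (V.4) gives

$$\mathbf E[e^{\beta\Delta}\Phi(\sigma')\mathbb 1_{\mathcal F}]\le(w_0+\varepsilon w_1)\Phi(\sigma)\le\tfrac14\Phi(\sigma).$$

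If the test is idle, then $\sigma'$ has an empty record and $(r'+1)\ln M>\tau R$. Hence $\Phi(\sigma')\le M^{\rho+\varrho}e^{-\varrho R\tau}$.

In both cases, with $A_1=w_1M^{\rho+\varrho}$,

$$\mathbf E[e^{\beta\Delta}\Phi(\sigma')\mathbb 1_{\mathcal F}]\le\tfrac14\Phi(\sigma)+A_1e^{-\varrho R\tau}. \tag{V.6}$$

Now let $\sigma_{J^*}$ be the highest clean node of the stack, and define

$$G=(8w_3)^{J-J^*}\sum_{j=0}^{J^*}(8w_1)^{-(J^*-j)}\,\Phi(\sigma_j).$$

A visit changes $G$ into a value $G'$ as follows.

- A forward move in the right direction gives $G'=\Phi(\sigma')+G/(8w_1)$.
- A forward move in a wrong direction gives $G'=8w_3G$.
- A move back from a dirty node gives $G'=G/(8w_3)$.
- A move back from a clean node, including the root, gives $G'\le8w_1G$.

At a dirty node, $\mathbf E[e^{\beta\Delta}G']\le(\frac18+8w_2w_3)G\le\frac14G$. At a clean node we use (V.6) and $\Phi(\sigma)\le G$. The coefficient of $G$ is then at most $\frac14+\frac18+8w_2w_3+8w_1w_4\le\frac58$. Thus every visit that begins at time $\tau$ satisfies

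$$\mathbf E[e^{\beta\Delta}G'\mid\text{past}]\le\tfrac58G+A_1e^{-\varrho R\tau}. \tag{V.7}$$

**Step 5: The error probability.** Let $0=\tau_0<\tau_1<\cdots$ be the times at which the visits begin, and let $G_k$ be the value of $G$ at time $\tau_k$. Fix $t$ and set

$$a_k=\mathbf E\big[\mathbb 1_{\{\tau_k\le t\}}e^{\beta\tau_k}G_k\big].$$

By (V.7),

$$a_{k+1}\le\tfrac58a_k+A_1\mathbf E\big[\mathbb 1_{\{\tau_k\le t\}}e^{(\beta-\varrho R)\tau_k}\big].$$

The $\tau_k$ are distinct integers, and $\beta>\varrho R$. Summing over $k$ therefore gives

$$\sum_ka_k\le\frac83\Big(G_0+A_1\sum_{\tau=0}^te^{(\beta-\varrho R)\tau}\Big)\le A_2e^{(\beta-\varrho R)t}, \tag{V.8}$$

where $A_2$ does not depend on $t$ or on the bits.

Suppose that $\tau_k\le t<\tau_{k+1}$ and that one of the first $N_{t-d}$ bits is estimated incorrectly at time $t$. The top node inherits the $r$ correct values committed in $\sigma_{J^*}$. These values cannot cover all $N_{t-d}$ bits, so $r\ln M<(t-d)R$. By (V.5), we then have $G_k\ge\varepsilon e^{-\varrho R(t-d)}$.

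Moreover, given the past at time $\tau_k$, the probability that $\tau_{k+1}>t$ is at most $we^{-\beta(t-\tau_k)}$, where $w=w_1+w_2+w_3+w_4$. Combining these two facts with (V.8), we get

$$P_e(t,d)\le\frac w\varepsilon\,e^{\varrho R(t-d)}e^{-\beta t}\sum_ka_k\le\frac{wA_2}\varepsilon\,e^{-\varrho Rd}.$$

Since $\varrho>\rho$, the theorem follows. ∎

### C. The Range of Tightness and Stabilization

*Proof of Theorem V.1.* Let $\rho>\rho_R$, so that $C_{1/(1+\rho)}<R$. Given a code for delay $d$, let the receiver keep each estimate unchanged after its deadline. Then $P_e(t,d)$ is at most $N_t$ times the largest bit error probability. Since $t\le A'd$ in Theorem V.2(a), we obtain $E_{fd}(R)\le\rho R$. Now let $\rho\downarrow\rho_R$.

Next let $\rho<\rho_R$, so that $\rho R<E_0(\rho)$. Under the hypothesis of the theorem, we also have $\rho R<E_\ell^*$ for $\ell=\lceil\rho_R\rceil$. Theorem V.3 gives $E_{any}(R)\ge\rho R$. Now let $\rho\uparrow\rho_R$. ∎

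**Corollary V.4.** For $R\in(C_0,C)$, the identity (V.1) holds in each of the following cases.

(a) The channel is arbitrary and $\rho_RR\le\frac23R_0$. This covers an interval of rates ending at $C$.

(b) The channel is a BSC and $R\ge R_0$.

(c) The channel has positive zero-error capacity.

*Proof.* (a) Here $E_0(\rho_R)<E_0(1)$, so $\lceil\rho_R\rceil=1$.

The number $e^{-R_0}$ is an average of the Bhattacharyya coefficients of pairs of inputs. Hence $\mu(\frac12)\ge R_0$. For a fixed pair, the expression defining $\mu(s)$ is non-negative and concave in $s$. It follows that $\mu(s)\ge2sR_0$ for $s\le\frac12$.

For $s<\frac13$, we also have $(1-s)E_0(\frac{1-s}s)\ge\frac23R_0$. Letting $s\uparrow\frac13$ gives $E_1^*\ge\frac23R_0$. Finally, $\rho_RR\downarrow0$ as $R\uparrow C$.

(b) Here $\rho_R\le1$ and $\rho_RR\le R_0$. The Appendix shows that $E_1^*>R_0$.

(c) Two inputs have disjoint output supports, so $\mu\equiv\infty$ and $C_0\ge\ln2$. Letting $s\downarrow0$ in (IV.3) gives $E_\ell^*=\infty$ for every $\ell$. ∎

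Part (c) extends Sahai's result for such channels to the asymmetric case.

We now turn to control. Consider the system $z_{t+1}=az_t+u_t+v_t$, with gain $a>1$, control $u_t$, and disturbance $v_t$ confined to a fixed bounded interval of positive length. An observer sees the state and the past channel outputs, and it uses the channel once per time step. The controller sees the channel outputs. The system is *$\eta$-stabilizable* if they can keep $\mathbf E|z_t|^\eta$ bounded, uniformly over $t$ and over disturbance sequences.

Sahai and Mitter [10] proved the following two statements.

- If the system is $\eta$-stabilizable, then every rate below $\ln a$ supports anytime reliability $\eta\ln a$.
- If some rate above $\ln a$ supports an anytime reliability above $\eta\ln a$, uniformly in the bits, then the system is $\eta$-stabilizable.

**Corollary V.5.** On any DMC, the system is not $\eta$-stabilizable if $\ln a>C_{1/(1+\eta)}$. If $E_0(\eta)\le E^*_{\lceil\eta\rceil}$, then it is $\eta$-stabilizable whenever $\ln a<C_{1/(1+\eta)}$.

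*Proof.* Take $R$ strictly between $\ln a$ and $C_{1/(1+\eta)}$. In the first case, Theorem V.2(a) gives $E_{any}(R)\le\eta R<\eta\ln a$. In the second case, Theorem V.3 gives reliability $\eta R>\eta\ln a$. ∎

For the BSC with crossover probability $p$, the critical gain for the first moment is therefore

$$e^{R_0}=\frac2{1+2\sqrt{p(1-p)}}.$$

For the second moment, take $p=0.01$ as an example. Then $E_0(2)\approx0.809$, while $\mu(\frac15)\approx0.868$ and $\frac45E_0(4)\approx0.883$. The condition of the corollary holds, and the critical gain is $e^{E_0(2)/2}\approx1.499$.

## VI. Discussion

At high rates, the fixed-delay and anytime reliability functions coincide, and both are determined by the Augustin capacity. The gap between (I.1) and (I.2) comes from reserving time for control information. In our code that information travels with the data, and confirmations are needed only after atypical noise.

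Some restriction on the rate is unavoidable. On the BSC, the first two bits form a block code with feedback that has four messages and length $d+O(1)$. Berlekamp's converse [20] for three or more messages then gives $E_{fd}(R)\le\mu(\frac13)$. The focusing exponent, on the other hand, tends to the larger number $\mu(\frac12)$ as $R\downarrow0$. We do not claim that (IV.3) marks the true boundary, and the reliability function below our range remains open.

Two further questions are left. Our code uses common randomness, and we have not shown that a deterministic code performs as well. We also do not know whether the polynomial prefactor in Theorem V.2(b) can be attained.

## Appendix: The Threshold for the Binary Symmetric Channel

Let $p\in(0,\frac12)$ be the crossover probability. Put $z=\frac12\ln\frac{1-p}p$ and $f=\ln\cosh$. The uniform input distribution is optimal at every order, and substitution gives

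$$E_0\big(\tfrac{1-s}s\big)=f(z)-\tfrac1sf(sz),\qquad\mu(s)=f(z)-f\big((1-2s)z\big).$$

In particular, $R_0=f(z)-2f(z/2)$. We take $s=\frac14$ in (IV.3). First,

$$\mu(\tfrac14)=f(z)-f(z/2)>R_0.$$

Second, the inequality $\frac34E_0(3)>R_0$ is equivalent to $8f(z/2)>f(z)+12f(z/4)$. With $x=\cosh(z/2)>1$, this reads

$$x^8>(2x^2-1)\Big(\frac{1+x}2\Big)^6.$$

For $1<x\le4$, we have $2x^2-1<x^4$. We also have $(1+x)^3\le8x^2$, because $(1+x)^3-8x^2=(x-1)(x^2-4x-1)$. Together these give the inequality. For $x>4$, the right side is less than $2(\frac58)^6x^8<x^8$. Hence $E_1^*>R_0$. ∎
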